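# Phase conjugation in a multimode disordered waveguide: log-periodic echoes and 1/t decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the time-dependent power spectrum of a pulse reflected by a disordered $N$-mode waveguide that ends in a phase-conjugating mirror. This spectrum was known only for $N=1$, at the pump frequency. In the localized regime the pulse returns as $N$ log-normal echoes, at times $\tau_s\exp(2nL/\xi)$ with $n=1,\dots,N$. Here $L$ is the length, $\xi=(N+1)l$ the localization length, $l$ the mean free path, and $\tau_s$ the scattering time. We obtain the echoes in closed form, including prefactors and frequency dependence. In the diffusive regime they merge into a $1/t$ decay that lasts until $t\simeq\tau_s\exp(2L/l)$. This disproves the expectation that exponentially long delays require localization.

## I. Introduction

A pulse sent into a disordered waveguide comes back with a long tail, described by the power spectrum $a(\omega,t)$. In a semi-infinite waveguide the disorder average $\langle a\rangle$ falls off as $t^{-3/2}$ while the wave diffuses and as $t^{-2}$ once it is localized [1,2]. The delay times of a waveguide closed by an ordinary mirror are also well understood [3–6].

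Van Bemmel, Titov, and Beenakker [7] closed the waveguide with a phase-conjugating mirror pumped at frequency $\omega_0$, building on the static theory of Ref. [8]. For a single mode, at frequency $\omega_0$, they found that the decay is postponed until $t\simeq\tau_s\exp(L/l)$ and is log-normal afterwards. For $N$ modes they stated two expectations. A localized waveguide should show an exponentially large time scale, with an exponent of order $L/\xi$. A diffusive waveguide should decay on the diffusion time $\tau_s(L/l)^2$. We know of no later calculation of the multimode dynamics.

Here we carry out that calculation. The first expectation describes only the earliest of $N$ echoes, which carries a fraction $1/N$ of the signal. The second fails. Measuring $\omega$ from $\omega_0$, we find in the diffusive regime

$$\langle a(0,t)\rangle=\frac{l}{8Lt}\tag{1}$$

up to times of order $\tau_s\exp(2L/l)$. The reason is that each transmission eigenchannel forms its own resonator with the mirror, with a lifetime inversely proportional to its transmission eigenvalue. Most of these eigenvalues are exponentially small even without localization.

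We first reduce the spectrum to a sum over $N$ resonances, with an error bound that is uniform in $N$. We then calculate the distribution of their lifetimes, to leading order in each regime.

## II. Formulation of the problem

### A. Scattering theory

We use units $l=\tau_s=1$ and write $s=L/l$. The open end is at $x=0$ and the mirror at $x=s$. The envelopes $u,v\in\mathbb C^N$ of the waves moving towards and away from the mirror satisfy

$$(\partial_t+\partial_x)u=bv,\qquad(\partial_t-\partial_x)v=-b^*u,\qquad v(s,t)=u^*(s,t).\tag{2}$$

The boundary condition is the ideal retro-reflection of Ref. [7], with its constant phase absorbed in $u$ and $v$. The symmetric matrix $b=b_1+ib_2$ is Gaussian white noise (in the Stratonovich sense), with $\langle bb\rangle=0$ and

$$\langle b_{ij}(x)b_{km}^*(x')\rangle=\frac{\delta_{ik}\delta_{jm}+\delta_{im}\delta_{jk}}{N+1}\,\delta(x-x').\tag{3}$$

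This is the isotropic weak-disorder model that underlies the Dorokhov–Mello–Pereyra–Kumar equation [9]. For $N=1$ it is the model of Ref. [7]. The ensemble is invariant under $u\to Ou$, $v\to O^*v$ with $O\in U(N)$. Forward scattering has been removed by an $x$-dependent transformation of this kind.

Phase conjugation is linear over the real numbers, so we identify $\mathbb C^N$ with $\mathbb R^{2N}$. Multiplication by $i$ becomes an antisymmetric matrix $J$. The map $z\mapsto bz^*$ becomes the symmetric matrix

$$V=\begin{pmatrix}b_1&b_2\\ b_2&-b_1\end{pmatrix},\qquad VJ=-JV.$$

For real symmetric $G$, the increment $dV=V\,dx$ obeys

$$\langle dV\,G\,dV\rangle=\frac{\mathrm{Tr}\,G+G+J^TGJ}{2(N+1)}\,dx,\qquad\langle dV^2\rangle=dx.\tag{4}$$

In terms of $\alpha=(u+v^*)/\sqrt2$ and $\beta=(u-v^*)/\sqrt2$, Eq. (2) is a Dirac equation with random mass,

$$\partial_t\beta=-D\alpha,\qquad\partial_t\alpha=D^\dagger\beta,\qquad\beta(s,t)=0,\tag{5}$$

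where $D=\partial_x-V$ and $D^\dagger=-\partial_x-V$.

Take a time dependence $e^{pt}$, with $p=-i\omega$. Let $\phi_j$ be the orthonormal eigenfunctions of $D^\dagger D$, with $D\phi_j=0$ at both ends and eigenvalues $\omega_j^2$. Projecting Eq. (5) on $\phi_j$ and integrating by parts gives

$$(p+\omega_j^2/p)\,(\phi_j,\alpha)=\phi_j(0)\cdot\beta(0).$$

Hence $\alpha(0)=Z\beta(0)$, and the $2N\times2N$ reflection matrix that maps $u(0)$ to $v^*(0)$ is

$$r(\omega)=\frac{Z-1}{Z+1},\qquad Z(p)=\sum_j\frac{p\,\phi_j(0)\phi_j(0)^T}{p^2+\omega_j^2}.\tag{6}$$

Every sample has $2N$ zero modes $\phi(x)=M(x)\phi(0)$, where $\partial_xM=VM$ and $M(0)=1$. Together they contribute $(pQ)^{-1}$ to $Z$, with

$$Q=\int_0^sdx\,M^T(x)M(x).\tag{7}$$

The matrix $M$ is the transfer matrix at $\omega_0$ in real symplectic form. The eigenvalues $e^{\pm2x_n}$ of $M^TM$ give the transmission eigenvalues $1/\cosh^2x_n$. Related exponential functionals describe the delay at an ordinary mirror [3,5] and in the single-channel random-mass model [10].

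### B. Power spectrum

A pulse $u(0,t)=e\,\delta(t)$, with $e$ a unit vector, produces a reflected envelope with Fourier transform $v(\omega)$. We use the power spectrum of Ref. [7], summed over outgoing modes:

$$a(\omega,t)=\mathrm{Re}\int\frac{d\delta\omega}{2\pi}\,e^{-i\delta\omega t}a(\omega,\delta\omega),\qquad a(\omega,\delta\omega)=\tfrac14v^\dagger(\omega)v(\omega+\delta\omega).\tag{8}$$

In real notation, $4a(\omega,\delta\omega)$ equals $e^Tr^\dagger(\omega)r(\omega+\delta\omega)e$ plus a term with $J$ between the two reflection matrices. That term is odd under complex conjugation of $b$ and $e$. By isotropy we may average over $e$, so it drops out and

$$\langle a(\omega,\delta\omega)\rangle=\frac1{8N}\big\langle\mathrm{Tr}\,r^\dagger(\omega)r(\omega+\delta\omega)\big\rangle.\tag{9}$$

The time integral of $\langle a(\omega,t)\rangle$ is therefore $1/4$.

### C. Resonances at the pump frequency

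If only the zero modes are kept in Eq. (6), the reflection matrix becomes

$$r_0(\omega)=\frac{1+i\omega Q}{1-i\omega Q}.\tag{10}$$

In each sample $r-r_0=O(\omega^3)$. For $p>0$ we have $Z\ge(pQ)^{-1}$, so $0\le1-r\le2pQ$ and the derivative at $p=0$ commutes with the average. Equation (4) gives $\langle M^TM\rangle=e^{2x}$. The mean delay is thus

$$4\int dt\,t\,\langle a(0,t)\rangle=\frac{\langle\mathrm{Tr}\,Q\rangle}{N}=\tau_s\big(e^{2L/l}-1\big),\tag{11}$$

exactly, for every $N$ and $L$.

The approximation (10) holds far beyond the range of this Taylor expansion. In Appendix A we prove that for all $N$, all $s\ge2$, and all real $\omega$,

$$\frac1{2N}\big\langle\|r(\omega)-r_0(\omega)\|_1\big\rangle\le4\,(|\omega|s^2)^{1/3},\tag{12}$$

where $\|\cdot\|_1$ is the trace norm. So $r_0$ is accurate whenever $|\omega|$ is small compared with the inverse diffusion time.

Half of the eigenvalues of $Q$ are unimportant. The zero modes that are real at $x=s$ are the scattering states for an ordinary mirror. On this $N$-dimensional subspace the trace of $2Q$ is the trace of the Wigner–Smith matrix, whose mean is $2Ns$ [5]. The sum of the $N$ smallest eigenvalues of $Q$ therefore has a mean of at most $Ns$. We call the other eigenvalues $\tau_1\le\dots\le\tau_N$ the lifetimes.

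From now on $a(\omega,t)$ is averaged over a smooth time window of width $\epsilon t$, with $\epsilon\to0$ taken after $s\to\infty$. The window restricts $\delta\omega$ to order $1/t$. Substituting Eq. (10) in Eq. (9), we obtain for $t\gg s^2$ and fixed $\omega t$

$$\langle a(\omega,t)\rangle=\frac1{4N}\sum_{n=1}^N\Big\langle\frac{e^{-t/\tau_n}}{\tau_n}\cos\big(\omega t-2\arctan\omega\tau_n\big)\Big\rangle+O\!\left(\frac{s^{2/3}}{t^{4/3}}\right).\tag{13}$$

The error term is uniform in $N$. It includes the small eigenvalues, which contribute $O(s/t^2)$ because $\tau^{-1}e^{-t/\tau}\le\tau/t^2$.

## III. Random scatterers

It remains to find the density of $\ln\tau_n$. If this density is $\mathcal P\,(t/\tau)^\nu$ for $\tau$ of order $t$, the average in Eq. (13) equals $\mathcal P\,\Phi_\nu(\omega t)/t$, with

$$\Phi_\nu(z)=\int_0^\infty dy\,y^\nu e^{-y}\cos\big[z-2\arctan(z/y)\big],\qquad\Phi_\nu(0)=\Gamma(1+\nu).\tag{14}$$

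### A. Localized regime

We fix $N$ and let $\sigma=2L/\xi\to\infty$. In Appendix B we show that

$$\langle\tau_n^\nu\rangle=C_n(\nu)\,e^{\sigma\nu(\nu+n)}\,[1+o(1)].\tag{15}$$

This holds for $|\nu|<\frac12$, and for all $\nu>-\frac12$ if $n=N$. With the notation $(z)_\nu=\Gamma(z+\nu)/\Gamma(z)$, the coefficient is

$$C_n(\nu)=\Big(\frac{N+1}2\Big)^{\nu}\,\frac{\Gamma(n+\nu)}{\Gamma(n+2\nu)}\,\frac{(n)_\nu}{(\frac12)_\nu}\,\frac{(\frac{N-n+1}2)_{-\nu}}{(\frac12)_{-\nu}}\left[\frac{(\frac{N+n+1}2)_\nu}{(n+\frac12)_\nu}\right]^2.\tag{16}$$

As a check, $C_N(1)=N$ agrees with Eq. (11).

The density follows by exponential tilting [11]. Reweight the ensemble with $\tau_n^\nu$. By Appendix B, $\ln\tau_n$ is then a Brownian motion with mean $(n+2\nu)\sigma$ and variance $2\sigma$, plus terms of order one from the two ends of the waveguide. The increment over the middle third is a Gaussian that is asymptotically independent of those terms. The reweighted density is therefore flat on the scale of unity, with value $(4\pi\sigma)^{-1/2}$ near the mean. Undoing the reweighting gives

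$$\mathcal P=\frac{C_n(\nu)\,e^{-\sigma\nu^2}}{\sqrt{4\pi\sigma}},\qquad\nu=\frac{\ln(t/\tau_s)-n\sigma}{2\sigma}.\tag{17}$$

At a given time the dominant term in Eq. (13) has the $n\in\{1,\dots,N\}$ nearest to $\sigma^{-1}\ln(t/\tau_s)$. The other terms are exponentially smaller, by Eq. (15) and the bound $(t/\tau)e^{-t/\tau}\le\mathrm{const}\times(\tau/t)^\mu$ for $\mu\ge-1$. (Beyond the last echo one uses the moments of $\tau_N\tau_{N-1}$, also given in Appendix B.) We arrive at

$$\boxed{\ \langle a(\omega,t)\rangle=\frac{C_n(\nu)\,\Phi_\nu(\omega t)}{4Nt\,\sqrt{4\pi\sigma}}\,\exp\!\left(-\frac{[\ln(t/\tau_s)-n\sigma]^2}{4\sigma}\right).\ }\tag{18}$$

Halfway between two values of $n$, both terms are to be added.

Equation (18) is the leading asymptote at fixed $\omega t$ and any fixed $\sigma^{-1}\ln(t/\tau_s)>\frac13$. For $-\frac13<\nu<1$ the error in Eq. (13) is negligible, because $\nu^2<(n+2\nu)/3$. The rest of the tail is covered by a second estimate in Appendix A.

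Since $C_n(0)=1$, the function $t\langle a(0,t)\rangle$ consists of $N$ Gaussian peaks in $\ln t$, each of weight $1/4N$. They are spaced by $2L/\xi$ and have variance $4L/\xi$.

For $N=1$ one has $C_1(\nu)=\pi4^{-\nu}\Gamma(1+\nu)/\Gamma^2(\frac12+\nu)$. Inserted in the Mellin representation of $\frac14\langle(1-i\delta\omega\,\tau_1)^{-1}\rangle$, with $\nu=ik-\frac12$, this reproduces the frequency-domain integral of Ref. [7]. For $\omega=0$ and $\nu\gg1$, Eq. (18) gives the log-normal tail of that paper, with numerical factor $\pi^{1/2}/8$. The factor $\pi^{3/2}/8$ printed in its arXiv version appears to be a misprint, since the Fourier transform of its frequency-domain integral also gives $\pi^{1/2}/8$.

### B. Diffusive regime

We now take $N\to\infty$ at fixed $s$, and then $s\gg1$. As in the Hamilton–Jacobi method of Ref. [12], we follow a regularized determinant,

$$S(s,q)=\frac1N\big\langle\ln\det\big(1+pQ+qM^TM\big)\big\rangle,\tag{19}$$

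with $M=M(s)$, $p>0$, and $q\ge0$. A slice added at the mirror changes $Q$ by $M^TM\,ds$ and $M^TM$ by $M^T(2\,dV+2\,ds)M$. Define $G=M(1+pQ+qM^TM)^{-1}M^T$. Expansion to second order in $dV$ gives, by Eq. (4),

$$\partial_sS=\frac{p+2q}N\langle\mathrm{Tr}\,G\rangle-\frac{q^2\big\langle(\mathrm{Tr}\,G)^2+\mathrm{Tr}\,G^2+\mathrm{Tr}\,GJ^TGJ\big\rangle}{N(N+1)}.$$

For $N\to\infty$ the last two traces drop out. The average of the product of traces factorizes, as in the usual large-$N$ solution of this model [9,13]. With $g=\partial_qS=\langle\mathrm{Tr}\,G\rangle/N$ we obtain

$$\partial_sS=(p+2q)g-q^2g^2,\qquad S(0,q)=2\ln(1+q).\tag{20}$$

Along the characteristics,

$$\dot q=-p-2q+2q^2g,\qquad\dot g=2g(1-qg),\qquad\frac{d}{ds}\partial_pS=g.$$

The variable $m=1-qg$ obeys $\dot m=pg$, and $pg-m^2$ is conserved. If $F$ is the initial value of $m$, the initial value of $g$ is $1+F$. We need the characteristic that ends at $q=0$, where $m=1$. On it $p\,\partial_pS=1-F$, so that

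$$F(p)=1-\frac1N\Big\langle\mathrm{Tr}\,\frac{pQ}{1+pQ}\Big\rangle,\qquad s=\int_F^1\frac{dm}{m^2-F^2+p(1+F)}.\tag{21}$$

These two relations determine the eigenvalue density of $Q$ at any $L/l$.

With $\kappa^2=F^2-p(1+F)$, the integral gives

$$p=\frac{(F+\kappa)^2(1-\kappa)}{(1+F)(1+\kappa)}\,e^{-2\kappa s}.$$

In the range $s^2\ll1/p\ll e^{2s}$ we have $sF\gg1$, $s(1-F)\gg1$, and $s(F-\kappa)\ll1$. Hence

$$\ln\frac1p=2sF-\ln\frac{4F^2(1-F)}{(1+F)^2}+o(1).\tag{22}$$

A change of $F$ of order $1/s$ changes the logarithm on the right by $o(1)$. For any fixed $y>0$ it follows that

$$\frac1N\Big\langle\mathrm{Tr}\Big(\frac1{1+pQ}-\frac1{1+ypQ}\Big)\Big\rangle=\frac{\ln y}{2s}\,[1+o(1)].\tag{23}$$

By the continuity theorem for Stieltjes transforms, the total density of $\ln\tau$ is the constant $N/2s$ throughout this range. Equation (13) then yields

$$\boxed{\ \langle a(\omega,t)\rangle=\frac{l}{8Lt}\,\Phi_0(\omega t),\qquad(L/l)^5\ll t/\tau_s\ll e^{2L/l}.\ }\tag{24}$$

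The lower limit is the time at which the error bound in Eq. (13) falls below the signal.

Setting $\omega=0$ gives Eq. (1). Its integral over the stated range is $\frac14[1-O(s^{-1}\ln s)]$, which is asymptotically the entire reflected weight. Only a vanishing fraction returns within the diffusion time, and half returns later than $\tau_s\exp(L/l)$.

In both regimes the frequency enters through $\omega t$ alone. For $z\gg1$, Eq. (14) gives $\Phi_\nu(z)\simeq-\Gamma(1+\nu)\cos z$. Away from the pump frequency the delayed signal therefore persists as beats, $-\langle a(0,t)\rangle\cos\omega t$. It disappears only when these beats are averaged out.

## IV. Conclusion

A phase-conjugating mirror pins $N$ resonances at its pump frequency. Their mean lifetime is $\tau_s\exp(2L/l)$ for $L\gg l$, whether or not the waveguide is localized. An exponentially long delay is therefore not a signature of localization.

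What localization changes is the distribution of the lifetimes. In the diffusive regime their logarithms fill an interval uniformly, which gives the decay (24). In the localized regime they cluster around a lattice, which gives the echoes (18). The two results match: averaged over one period in $\ln t$, the echoes give $t\langle a(0,t)\rangle=1/(4N\sigma)$, which tends to $l/8L$ for large $N$. The signature of localization is the log-periodic modulation of the $1/t$ decay, with period $2L/\xi$.

We have assumed an ideal mirror, no absorption, and statistically equivalent modes. Equations (11)–(13) also hold in the crossover $L\simeq\xi$, but there we have no closed form for the density of lifetimes.

## Appendix A: Accuracy of the resonance formula

### 1. Bound uniform in $N$

We split the nonzero modes in Eq. (6) at a frequency $\Omega$, with $2|\omega|\le\Omega\le1$.

*Low modes.* The nonzero $\omega_j^2$ are the eigenvalues of the quadratic form $\|D^\dagger\beta\|^2$ on functions that vanish at both ends. The eigenfunctions are $D\phi_j/\omega_j$.

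The operator $H=JD^\dagger$ is self-adjoint under the weaker conditions $\beta(0)\in\mathbb R^N$, $\beta(s)\in e^{i\theta}\mathbb R^N$. It describes the waveguide between two ordinary mirrors. Take $\theta$ uniformly distributed. The substitution $\beta\to e^{i\eta x}\beta$ shifts the spectrum by $\eta$ and leaves the joint distribution of $b$ and $\theta$ unchanged. The mean level density is therefore constant. It equals $Ns/\pi$, the mean Wigner–Smith trace divided by $2\pi$.

Since $\|H\beta\|=\|D^\dagger\beta\|$, the min-max principle bounds the number $n_\Omega$ of modes with $0<\omega_j\le\Omega$ by the number of levels of $H$ in $[-\Omega,\Omega]$. Thus

$$\langle n_\Omega\rangle\le2Ns\Omega/\pi.\tag{A1}$$

Removing these modes changes the unitary matrix $r$ by a matrix of rank at most $n_\Omega$, and so by at most $2n_\Omega$ in trace norm.

*High modes.* For $\omega_j>\Omega$ one has $|\omega_j^2-\omega^2|^{-1}\le\frac83\Omega^{-2}(1+\omega_j^2)^{-1}$. These modes therefore contribute at most $\frac83|\omega|\Omega^{-2}\,\mathrm{Tr}\,Z(1)$ to $Z$ in trace norm. Their effect on $r=1-2(1+Z)^{-1}$ is at most twice as large, because $Z$ is anti-Hermitian at real frequency.

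Adding a slice at the open end gives $dZ/ds=p(1-Z^2)-VZ-ZV$. For $z=\langle\mathrm{Tr}\,Z(1)\rangle/2N$, Eq. (4) and the Cauchy–Schwarz inequality imply $dz/ds\le1+2z-z^2$. Hence $z\le1+\sqrt2\coth(\sqrt2s)<3$ for $s\ge2$. Altogether,

$$\frac1{2N}\langle\|r-r_0\|_1\rangle\le\frac{2s\Omega}\pi+\frac{16|\omega|}{\Omega^2}.\tag{A2}$$

The choice $\Omega=4(|\omega|/s)^{1/3}$ gives Eq. (12). It is admissible if $|\omega|s^2<\frac18$. Otherwise Eq. (12) is trivial, because its left side is at most 2.

### 2. Far tail

Here $N$ is fixed and $\ln t=(N+2\nu)\sigma$, with $\nu\ge\frac12$. A function that vanishes at $x=s$ satisfies

$$\beta(x)=\int_x^sdx'\,[M(x')M^{-1}(x)]^TD^\dagger\beta(x').$$

Therefore

$$\|\beta\|^2\le K\|D^\dagger\beta\|^2,\qquad K=\int_0^sdx\int_x^sdx'\,\|M(x')M^{-1}(x)\|^2,\tag{A3}$$

and all nonzero $\omega_j^2$ are at least $1/K$.

Apply Eq. (A3) to the function with $D^\dagger\beta=MQ^{-1}e$, which has $\beta(0)=e$. Orthogonality of $\phi_j$ to the zero modes gives $(D\phi_j,\beta)=-\phi_j(0)\cdot e$. Bessel's inequality then yields

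$$\sum_{\omega_j>0}\omega_j^{-2}\phi_j(0)\phi_j(0)^T\le KQ^{-1}.$$

For complex $p$ with $|p|^2K\le\frac12$ it follows that

$$Z=p^{-1}Q^{-1/2}[1+\mathcal E(p)]Q^{-1/2},\qquad\|\mathcal E(p)\|\le2|p|^2K,\tag{A4}$$

with $\mathcal E$ analytic.

Each column of $M$ has squared norm distributed as the variable $e^{X_1}$ of Appendix B. By Jensen's inequality, $\langle K^\mu\rangle$ is then at most $e^{\sigma\mu(\mu+N)}$ times a power of $s$, for $\mu\ge1$. Samples with $K>t^{3/2}$ thus have a probability exponentially smaller than $e^{-\sigma\nu^2}$.

For the remaining samples, Eq. (A4) gives $r-r_0=O(t^{-1/4})$ when $|\omega|<t^{-7/8}$. Suppose in addition that $\tau_N<t^{1-\eta}$, for a small $\eta>0$. Then $r$ and $r_0$ are analytic and bounded for $|p|<\frac12t^{\eta-1}$. The time window vanishes near $t=0$, so it annihilates their Taylor polynomials, and such samples contribute less than any power of $1/t$.

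The error in $t\langle a\rangle$ from the remaining samples is therefore $O(t^{-1/4})\,\mathrm{Prob}(\tau_N\ge t^{1-\eta})$. For small $\eta$, Eq. (15) shows that this is negligible compared with Eq. (17).

## Appendix B: Moments of the lifetimes

In this appendix we number the lifetimes in decreasing order, by $k=N+1-n$. We set $\rho_k=N+1-k$ and choose real $\nu_k$ such that $\lambda_k=\rho_k+2\nu_k$ satisfies $\lambda_1>\dots>\lambda_N>0$. Let $[A]_k$ denote the leading $k\times k$ minor of a matrix $A$. We first calculate the moments of the pivots $\delta_k=[Q]_k/[Q]_{k-1}$, and then pass to the eigenvalues.

### 1. Triangular form

Write the upper left $N\times N$ block of $M^TM$ as $T^TT$, with $T$ upper triangular. By isotropy, a step $dx$ turns this block into $T^T(1+2b_1dx+2\,dx)T$ in distribution. We use $\sigma=2x/(N+1)$ as the coordinate.

Cholesky factorization shows that $T$ is multiplied from the left by independent triangular increments, whose off-diagonal elements have variance $d\sigma$. The variables $X_k=\ln T_{kk}^2$ are independent Brownian motions, with variance $2\sigma$ and drift $(N+1)-(k-1)-1=\rho_k$. The weight $\exp(\sum_k\nu_kX_k)$ changes these drifts to $\lambda_k$ and nothing else. We denote the reweighted average by $\langle\cdots\rangle_\lambda$.

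Put $\int_0^\sigma T^TT\,d\sigma'=Y^TY$ with $Y$ upper triangular, and $R=TY^{-1}$. Then $\delta_k=\frac12(N+1)e^{X_k}R_{kk}^{-2}$, so

$$\Big\langle\prod_k\delta_k^{\nu_k}\Big\rangle=\Big\langle\prod_kR_{kk}^{-2\nu_k}\Big\rangle_\lambda\,\prod_k\Big(\frac{N+1}2\Big)^{\nu_k}e^{\sigma\nu_k(\nu_k+\rho_k)}.\tag{B1}$$

The $R_{kk}^{-2}$ are the pivots of $(RR^T)^{-1}=T^{-T}Y^TYT^{-1}$. This matrix increases when the waveguide is extended at the open end. Because all $\lambda_k>0$, it converges and forgets its initial value. We may therefore use the stationary distribution in Eq. (B1).

### 2. Stationary distribution

What we need is a variant of the matrix Dufresne identity [14–16]. O'Connell [16] considered general drifts and evaluated a normalization constant of the same Gamma–Beta form for $N\le3$. We give a direct derivation.

Write $P=R^TR=\tilde R^T\tilde R$, with $\tilde R$ lower triangular. With $\bar\rho_k=\rho_k-\frac12(N+1)$, define

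$$h=\prod_kR_{kk}^{\lambda_k-\bar\rho_k},\qquad\tilde h=\prod_k\tilde R_{kk}^{\lambda_k+\bar\rho_k}.$$

These power functions are eigenfunctions of the invariant Laplacian $\Delta=\mathrm{Tr}(P\partial_P)^2$, with the same eigenvalue $\frac14\sum_k(\lambda_k^2-\bar\rho_k^2)$ [16]. The increments of $T$ act on $P$ with generator $\Delta+2\nabla\ln h\cdot\nabla$.

The growth of $Y$ adds the drift $dR=-RP_+\,d\sigma$, where $P_+$ is the upper triangle of $P$ with the diagonal halved. Introduce the vector fields

$$W=[P_+,P],\qquad E_\pm=-P^2\pm W=-\nabla\mathrm{Tr}\,P\pm W.$$

The added drift is $E_+$, and it changes $\ln R_{kk}$ at the rate $-P_{kk}/2$. The field $E_-$ corresponds to $d\tilde R=-\tilde RP_+^T\,d\sigma$, and changes $\ln\tilde R_{kk}$ at the same rate. The field $W$ preserves the spectrum of $P$ and has

$$\mathrm{div}\,W=\tfrac12\sum_{i<j}(P_{jj}-P_{ii})=-\sum_k\bar\rho_kP_{kk}.$$

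The Fokker–Planck operator applied to $\Pi=h\tilde h\,e^{-\mathrm{Tr}P}$ therefore gives

$$e^{-\mathrm{Tr}P}(h\Delta\tilde h-\tilde h\Delta h)+\Pi\,\big(E_-\cdot\nabla\ln\tilde h-E_+\cdot\nabla\ln h-\mathrm{div}\,W\big)=0.$$

So $\Pi$ is the stationary density with respect to the invariant measure.

To integrate it, write column $k$ of $R$ as $R_{kk}y_k$. The invariant measure is $\prod_kd\ln R_{kk}\,dy_k$, where $y_k$ has $k-1$ free components. Let $\ell_k$ be the distance from $y_k$ to the span of $y_{k+1},\dots,y_N$. Then $\tilde R_{kk}=R_{kk}\ell_k$ and $\prod_k\ell_k=1$, so

$$\Pi=\prod_kR_{kk}^{2\lambda_k}\,\ell_k^{\lambda_k+\rho_k}\exp(-R_{kk}^2|y_k|^2).$$

Orthonormalize $y_{N-1},\dots,y_1$ in this order. Let $z_j$ be the component of $y_N$ along the vector obtained from $y_j$, and set

$$\zeta_j=z_j\Big(1+\sum_{i<j}z_i^2\Big)^{-1/2},\qquad B_j=\frac1{1+\zeta_j^2},\qquad\gamma=R_{NN}^2|y_N|^2.$$

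Including the last column multiplies $\ell_j$ by $B_j^{1/2}$, and $\ell_N^{-2}=|y_N|^{-2}=\prod_jB_j$. The Jacobian from $z$ to $\zeta$ is $\prod_jB_j^{-(N-1-j)/2}$. The measure thus factorizes into that of the first $N-1$ columns and

$$\gamma^{\lambda_N-1}e^{-\gamma}d\gamma\prod_{j<N}B_j^{(\lambda_j+\lambda_N+1)/2}d\zeta_j,\qquad R_{NN}^2=\gamma\prod_{j<N}B_j.$$

By induction the $R_{kk}$ are independent. With $f(z)=\Gamma(\frac z2)/\Gamma(\frac{z+1}2)$ we obtain

$$\Big\langle\prod_kR_{kk}^{-2\nu_k}\Big\rangle_\lambda\to\prod_k\frac{\Gamma(\lambda_k-\nu_k)}{\Gamma(\lambda_k)}\prod_{j<k}\frac{f(\lambda_j+\lambda_k-2\nu_k)}{f(\lambda_j+\lambda_k)}.\tag{B2}$$

### 3. From pivots to eigenvalues

We use the Gindikin–Karpelevich formula for the real symplectic group [17]. For $O$ uniformly distributed in $U(N)\subset SO(2N)$, and $\lambda$ as above, it states that

$$\int dO\prod_k\left|\frac{[O]_k}{[O]_{k-1}}\right|^{2\nu_k}=\frac{c(\lambda)}{c(\rho)},\qquad c(\lambda)=\prod_kf(\lambda_k)\prod_{j<k}f(\lambda_j-\lambda_k)f(\lambda_j+\lambda_k).\tag{B3}$$

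Let $\varphi(Q)$ be the average of $\prod_k\delta_k^{\nu_k}$ over the rotations $Q\to O^TQO$. The distribution of $Q$ is invariant under these rotations, so

$$\Big\langle\prod_k\tau_k^{\nu_k}\Big\rangle=\Big\langle\chi\prod_k\delta_k^{\nu_k}\Big\rangle,\qquad\chi=\frac{\prod_k\tau_k^{\nu_k}}{\varphi(Q)}.\tag{B4}$$

*The factor $\chi$ is bounded.* One always has $[O^TQO]_k\le\tau_1\cdots\tau_k$. Let $A=O_0|A|$ be the polar decomposition of the complex $N\times N$ matrix whose columns are the top $N$ eigenvectors of $Q$. Their orthonormality in $\mathbb R^{2N}$ means $\mathrm{Re}\,|A|^2=1$, which implies $|A|^2\le2$. Their overlap matrix with the columns of $O_0$ is then $\mathrm{Re}\,|A|\ge1/\sqrt2$. By the Cauchy–Binet formula, $[O^TQO]_k\ge4^{-k}\tau_1\cdots\tau_k$ on a neighborhood of $O_0$ of fixed size. This bounds $\chi$ independently of $Q$.

*The factor $\chi$ converges.* Up to a rotation on the left, $M$ is triangular in the basis $e_1,\dots,e_N,Je_N,\dots,Je_1$. Its diagonal elements $e^{\pm X_k/2}$ have strictly ordered growth rates in the $\lambda$-ensemble. After division of each row by its diagonal element, this triangular matrix converges exponentially fast to a symplectic matrix $U$. Column $k$ of $MU^{-1}$ has a norm of the order of the $k$th diagonal element. Hence

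$$Q=\sum_{k\le N}\delta_kw_kw_k^T+O(1),$$

where $w_k$ tends to row $k$ of $U$.

Three things follow. The lifetimes separate exponentially. The ratio $\tau_k/\delta_k$ tends to a limit fixed by the disorder near the open end, while $R_{kk}$ is fixed by the disorder near the mirror; these are the end terms used in Sec. III A. Finally, the top $N$ eigenvectors tend to the columns of a matrix in $U(N)$, because $U$ is symplectic.

Up to a shift of $O$, we thus have $[O^TQO]_k/(\tau_1\cdots\tau_k)\to[O]_k^2$. The limit may be taken under the integral over $O$. Indeed, the last mean free path gives $Q\ge\varepsilon M^TM$ with a random $\varepsilon$ of order one. This bounds each ratio from below by a multiple of $[O]_k^2$, taken in the eigenbasis of $M^TM$, and the negative powers that occur are integrable by Eq. (B3). So $\chi\to c(\rho)/c(\lambda)$ in probability.

Since $\chi$ is bounded, the joint moments of the lifetimes are asymptotically $c(\rho)/c(\lambda)$ times Eq. (B1), evaluated with Eq. (B2).

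To finish, take a single nonzero exponent $\nu$, at $\rho_k=n$. The ordering of $\lambda$ is then the condition on $\nu$ stated below Eq. (15). The products telescope, because $f(j+2\nu)/f(j)=(\frac j2)_\nu/(\frac{j+1}2)_\nu$. We find

$$\langle R_{kk}^{-2\nu}\rangle_\lambda\to\frac{\Gamma(n+\nu)}{\Gamma(n+2\nu)}\frac{(\frac{N+n+1}2)_\nu}{(n+\frac12)_\nu},\qquad\frac{c(\rho)}{c(\lambda)}=\frac{(n)_\nu\,(\frac{N+n+1}2)_\nu\,(\frac{N-n+1}2)_{-\nu}}{(\frac12)_\nu\,(n+\frac12)_\nu\,(\frac12)_{-\nu}}.$$

Multiplying these by the remaining factor in Eq. (B1) gives Eqs. (15) and (16).
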